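\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\qu}{/\!\!/}
\newcommand{\val}{\operatorname{val}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\begin{document}

\title{Floer-non-trivial Lagrangians near flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a blow-up or reverse flip with point center creates a
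Floer-non-trivial torus in any closed symplectic manifold once the
exceptional locus obeys an explicit bound on its size, and that this bound
is optimal. For small flips with a center of positive dimension, we show
that a spin Lagrangian in the center thickens to a Floer-non-trivial
Lagrangian after bulk deformation, provided that its cohomology comes from
the center and the normal data are trivial over it. These results
strengthen a theorem of Charest-Woodward.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lagrangians with non-zero Floer cohomology are hard to find in a general
symplectic manifold, where even defining the cohomology requires solving a
Maurer-Cartan equation. One systematic source is the minimal model program.
Charest-Woodward \cite[Theorem 1.1]{cw} proved that a blow-up or simple
reverse flip with point center and multiplicity $m$ produces a torus with
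$m$ Floer-non-trivial brane structures, if the manifolds are rational and
the exceptional locus is sufficiently small. In this paper we remove the
assumptions of rationality and simplicity, replace ``sufficiently small''
by an optimal inequality, and treat a class of centers of positive
dimension.

We begin with the local model. Fix positive integers $k,l,d_1,\ldots,d_l$
such that the {\em multiplicity}
\[ m = k - d_1 - \ldots - d_l \]
is positive, and put $n=k+l-1$. Let the circle act on $\C^{n+1}$ with
weights
\[ (w_1,\ldots,w_{n+1}) = (1,\ldots,1,-d_1,\ldots,-d_l) \]
and moment map $\Psi=\sum w_ix_i$, where $x_i=\pi|z_i|^2$. For $\eps>0$
define
\[ V=\Psi^{-1}(\eps)/S^1, \qquad h=x_{k+1}+\ldots+x_{n+1}, \qquad
   V_\rho=\{h<\rho\}\subset V. \]
The {\em exceptional locus} $P=h^{-1}(0)$ is a projective space $\P^{k-1}$
whose lines have area $\eps$. A manifold obtained by a reverse flip with
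point center contains $V_\rho$ for some $\rho>0$. The flip is {\em simple}
if every $d_j$ equals one, and it is a blow-up if in addition $l=1$. The
Lagrangian of interest is the torus
\[ T=\{x_1=\ldots=x_{n+1}=a\}/S^1\subset h^{-1}(la), \qquad a=\eps/m. \]

We use the de Rham model for Floer theory of Fukaya-Oh-Ohta-Ono, which is
defined without rationality assumptions and is recalled in Section
\ref{sec:fukaya}. Coefficients lie in the Novikov field $\Lambda$ over
$\C$, with variable $q$. A local system $y$, a bulk class $\bb$ and a weakly
bounding cochain $b$ determine a Floer cohomology group $HF(L,y,\bb,b)$ and
a curvature in $\Lambda$. We omit $\bb$ when it is zero. Our first result
is the following:

\begin{theorem} \label{thm:point} {\rm (Point centers)}
\begin{enumerate}
\item[(a)] Let $X$ be a closed symplectic manifold containing $V_\rho$ as an
open subset, where
\begin{equation} \label{bound} \rho>(l+1)\,\eps/m. \end{equation}
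Then $T\subset X$ carries $m$ distinct local systems $y_j$ and weakly
bounding cochains $b_j$, with distinct curvatures, such that
\[ HF(T,y_j,b_j)\cong H(T;\Lambda), \qquad j=1,\ldots,m. \]
As a ring, each of these is a non-degenerate Clifford algebra.
\item[(b)] For every choice of weights and every $\rho$ with
$l\eps/m<\rho<(l+1)\eps/m$, there is a closed symplectic manifold containing
$V_\rho$ in which $T$ is Hamiltonian displaceable.
\end{enumerate}
\end{theorem}

For the blow-up of size $\eps$ at the center of an embedded $2n$-ball of
capacity $R$, the inequality \eqref{bound} reads
$\eps<\frac{n-1}{n+1}R$. Venugopalan-Woodward-Xu \cite{vwx} computed the
Floer rings of the branes of \cite{cw} for small point blow-ups of rational
manifolds, and proved a split-generation theorem for those blow-ups.
Palmer-Woodward \cite{pw} showed, also for rational manifolds, that Floer
cohomology persists along a Maslov flow for a time controlled by the
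valuation of the bounding cochain. We know of no earlier bound that is
independent of the ambient manifold and optimal.

A remark in the introduction of \cite{vwx} records the expectation that a
Lagrangian in a center of positive dimension has a thickening which carries
$m$ brane structures. Our second result confirms this under two
topological assumptions. Flips with center are described in Definition
\ref{def:center}.

\begin{theorem} \label{thm:center} {\rm (Centers of positive dimension)}
Fix a local model $\U\subset\tilde V\to Z$ for a flip with center $Z$. Let
$K\subset Z$ be a closed connected spin Lagrangian such that
\begin{enumerate}
\item[(i)] the bundle $\tilde V$ is equivariantly trivial over $K$, and
\item[(ii)] the restriction map $H(Z;\C)\to H(K;\C)$ is onto.
\end{enumerate}
There exists $\eps_0>0$ with the following property. If a closed symplectic
manifold $X$ contains a flip of size $\eps<\eps_0$ with this local model,
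then near the exceptional locus there is a Lagrangian $L\cong K\times T$,
together with one even bulk class $\bb$ of positive valuation and $m$
distinct local systems $y_j$ with weakly bounding cochains $b_j$, such that
the curvatures are distinct and
\[ HF(L,y_j,\bb,b_j)\cong H(L;\Lambda), \qquad j=1,\ldots,m. \]
If $K$ has no cohomology in positive even degrees then $\bb=0$.
\end{theorem}

In particular, every small blow-up along a symplectic surface of positive
genus and real codimension at least four contains a Floer-non-trivial torus,
without bulk deformation. Particular blow-ups along submanifolds were studied
by Smith \cite{smith} and Seidel \cite{seidel}, and fibered Lagrangians by
Schultz \cite{schultz}. Theorem \ref{thm:center} does not settle the
expectation of \cite{vwx} in full: it says nothing about a Lagrangian such
as the equator in $Z=\P^1$, which violates (ii). We also prove no generation
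statement, and we do not compare the de Rham model with the model used in
\cite{cw}.

The proof in \cite{cw} obtains unobstructedness from a classification of
broken disks in a neck-stretching limit. We instead solve the Maurer-Cartan
equation algebraically, using only the disks of small area. For tori the
outcome is the following criterion.

\begin{theorem} \label{thm:torus} {\rm (Disks of least area suffice)}
Let $L$ be a Lagrangian torus, with a spin structure, in a closed symplectic
manifold with a compatible almost complex structure. Suppose that the least
area of a non-constant stable disk with boundary on $L$ is $a$, and that all
stable disks of area $a$ have Maslov index two. Let $W$ be the Laurent
polynomial \eqref{potential} counting these disks. For every non-degenerate
critical point $y$ of $W$ there is a weakly bounding cochain $b$, with
curvature $q^aW(y)$ plus terms of higher order, such that
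$HF(L,y,b)\cong H(L;\Lambda)$. This ring is a non-degenerate Clifford
algebra.
\end{theorem}

No condition is placed on disks of larger area, whose index may be negative.
The closest earlier statement is \cite[Theorem 10.4]{toric1}, which perturbs
a non-degenerate critical point for toric fibers, where weak unobstructedness
is known beforehand. Our argument shows that non-degeneracy {\em implies}
weak unobstructedness. The relation between the Hessian and Clifford algebras
is due to Cho \cite{cho}, and the rigidity of Clifford algebras was used to
prove formality by Smith \cite{smith} and Sheridan \cite{sheridan}. Section
\ref{sec:mc} is a curved version of that rigidity. The use of bulk classes to
cancel obstructions when a restriction map is onto comes from
\cite[Section 3.8]{fooo}; see also Xiao \cite{xiao}. In our case restriction
to $L$ is not onto, and its role is played by a count of disks through the
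exceptional locus. The area estimate behind \eqref{bound} is modeled on one
of Chekanov-Schlenk \cite[Appendix A]{cs} for shells in $\C^n$, although the
proof is different. Theorem \ref{thm:point}(b) is an application of McDuff's
probes \cite{mcduff}.

\section{Local models} \label{sec:models}

This section collects the facts about flips that we need. Cohomology has
complex coefficients unless stated otherwise.

\subsection{Point centers}

As a complex manifold, $V$ is the quotient of $(\C^k-\{0\})\times\C^l$ by
$\C^\times$. It is therefore the total space of
$\bigoplus_j\mathcal{O}(-d_j)\to P$. Denote its complex structure by $J_0$;
it is K\"ahler for the reduced form $\omega$. The proper function $h$
generates scalar multiplication by the unit circle on the fibers, with period
one. Its gradient flow $\psi_t$ is scalar multiplication by positive real
numbers, and so is holomorphic. Projectivization gives a holomorphic
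$\C^\times$-bundle
\[ \pi_Q:V-P\to Q \]
over a compact complex manifold. We have $H(V)=\C[\mathsf u]/(\mathsf u^k)$,
where $\mathsf u$ is the image of the generator of $H^2_{S^1}(\mathrm{pt})$.

\subsection{Flips with center}

The following definition retains the part of the notion of a fibered flip
\cite[Chapter 2]{cw} that concerns a neighborhood of the exceptional locus.

\begin{definition} \label{def:center} {\rm (Flips with center)}
Let $Z$ be a closed symplectic manifold and
$\tilde V=\tilde V_+\oplus\tilde V_-\to Z$ a Hermitian vector bundle with a
fiberwise circle action of weights $w_1,\ldots,w_{n+1}$, split according to
the sign of the weights. A {\em local model} is an open disk bundle
$\U\subset\tilde V$ with an invariant symplectic form that extends the form
on $Z$, is standard on the fibers, and has moment map $\Psi$ in each fiber.
For small $\eps>0$ the quotient $\U\qu_\eps S^1$ contains the compact
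{\em exceptional locus} $P_Z=\P(\tilde V_+)$. A symplectic manifold
{\em contains a flip of size $\eps$} if it has an open subset
symplectomorphic to $\U\qu_\eps S^1$.
\end{definition}

The blow-up along a symplectic submanifold $Z$ with normal bundle $N$ is the
case $\tilde V_+=N$, $\tilde V_-=Z\times\C$, $d_1=1$. Fix a metric on $K$,
and let $D_rK\subset T^*K$ be the open disk bundle of radius $r$.

\begin{lemma} \label{lem:chart} {\rm (Product charts)}
Under the assumptions of Theorem \ref{thm:center} there exist $r,\rho>0$,
independent of $X$ and of small $\eps$, such that $X$ contains
$U=D_rK\times V_\rho$ as an open subset. For all $\alpha\in H(K)$ and
$j\ge0$, the class $\alpha\otimes\mathsf u^{l+j}\in H(U)$ extends to $X$.
\end{lemma}

\begin{proof}
The submanifold $K\subset\U$ is isotropic and pointwise fixed, and its
symplectic normal bundle is $\tilde V|_K$. By (i) and the equivariant
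constant rank embedding theorem \cite[Theorem 2.2]{sl}, it has a neighborhood
equivariantly symplectomorphic to $D_rK\times B$, where $B\subset\C^{n+1}$ is
a ball about zero. For $\rho,\eps$ small, $B$ contains
$\Psi^{-1}(\eps)\cap\{h\le\rho\}$. Taking quotients gives $U$.

Let $\Theta\in H_{S^1}(\U,\U-\tilde V_+)$ be the equivariant Thom class. By
(ii) there is $\tilde\alpha\in H(Z)$ restricting to $\alpha$. The class
$\tilde\alpha\,\mathsf u^j\Theta$ descends to a class on $\U\qu_\eps S^1$
relative to the complement of $P_Z$. Since $P_Z$ is compact, it extends to
$X$ by excision. Its restriction to $U$ is determined by the restriction of
$\tilde\alpha\,\mathsf u^j\Theta$ to $D_rK\times B$, which retracts
equivariantly onto $K$. On $K$ the Thom class becomes the equivariant Euler
class of $\tilde V_-|_K$, which by (i) is a non-zero multiple of
$\mathsf u^l$.
\end{proof}

The Lagrangian in Theorem \ref{thm:center} is $L=K\times T\subset U$, with a
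product spin structure.

\section{Disks of small area} \label{sec:disks}

In this section we describe the disks in the local model and bound from below
the area of those that leave it. A {\em stable disk} is a stable holomorphic
map from a nodal disk with one boundary marking. It may have sphere
components. We write $A(\beta)$ and $I(\beta)$ for the area and Maslov index
of a class $\beta$.

\subsection{Disks in the local model}

We use the classification of Cho-Oh \cite[Sections 5 and 6]{chooh}, applied
to a toric compactification of $(V,J_0)$. Every holomorphic disk with
boundary on $T$ is regular, and lifts to a map to $\C^{n+1}$ whose components
are $\sqrt{a/\pi}$ times Blaschke products. If their degrees are $e_i$, then
the class of the disk is $\sum e_i\beta_i$, where
\[ A(\beta_i)=a, \qquad I(\beta_i)=2, \qquad i=1,\ldots,n+1. \]
A non-constant holomorphic sphere lies in $P$, because the normal bundle of
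$P$ is negative. A line in $P$ has area $ma$ and Chern number $m$. Hence
every stable disk in $(V,T)$ satisfies
\begin{equation} \label{monotone} A\in a\Z, \qquad I=2A/a. \end{equation}
Since $T\cap P=\emptyset$, those of area $a$ are smooth disks in the classes
$\beta_i$. For each $i$, evaluation at the marking identifies their moduli
space with $T$, and so has degree $n_i=\pm1$.

For a local system $y\in\operatorname{Hom}(H_1(T),\C^\times)$ put
\[ Y_i=n_i\,y(\partial\beta_i), \qquad W(y)=Y_1+\ldots+Y_{n+1}. \]

\begin{lemma} \label{lem:crit} {\rm (Critical points)}
For any values of the signs $n_i$, the function $W$ has exactly $m$ critical
points, all non-degenerate. They are given by $Y_i=w_i\lambda$, where
$\lambda$ runs over the $m$-th roots of a non-zero number. The critical
values are $m\lambda$.
\end{lemma}

\begin{proof}
The classes $\partial\beta_i$ generate $H_1(T)$, with the single relation
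$\sum w_i\partial\beta_i=0$. Local systems thus correspond to vectors $Y$
with $\prod Y_i^{w_i}=\prod n_i^{w_i}$. Such a vector is critical exactly
when $\sum Y_i\partial\beta_i=0$, that is, when $Y_i=w_i\lambda$ for some
$\lambda$. Since $\sum w_i=m$, the constraint becomes
$\lambda^m=\prod(n_i/w_i)^{w_i}$. The Hessian is the restriction of the
non-degenerate form $\lambda\sum w_it_i^2$ to the hyperplane
$\sum w_it_i=0$. This hyperplane is the orthogonal complement of
$(1,\ldots,1)$, whose square is $m\lambda\ne0$. So the restriction is
non-degenerate.
\end{proof}

\subsection{Leaving the local model}

\begin{proposition} \label{prop:escape} {\rm (Disks of least area are local)}
Suppose that $X$ contains $V_\rho$ with $\rho>(l+1)a$. There is a compatible
almost complex structure on $X$ for which every non-constant stable disk with
boundary on $T$ has area at least $a$, and the moduli spaces of area $a$ are
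regular and agree with those of $(V,J_0)$, together with their homology
classes and boundary evaluation maps.
\end{proposition}

\begin{proof}
Choose $la<h_1<h_2<\rho$ with $\ell:=h_2-h_1>a$, and numbers
$a<A'<A''<\ell$.

\step{Step 1: Stretch the complex structure.} Let $\chi$ be a smooth
non-decreasing function that vanishes near $[0,la]$ and has $\chi'=1$ on
$[h_1,h_2]$. For a positive integer $\tau$ define
\[ \phi_\tau(v)=\psi_{\tau\chi(h(v))}(v), \qquad J_\tau=\phi_\tau^*J_0. \]
The map $\phi_\tau$ is a diffeomorphism of $V$, isotopic to the identity and
equal to it near $T$ and $P$. On $V-P$, let $F\subset TV$ be the span of
$\nabla h$ and $J_0\nabla h$. Up to composition with the complex-linear map
$D\psi_t$, the derivative of $\phi_\tau$ multiplies $\nabla h$ by
$1+\tau\chi'|\nabla h|^2$ and fixes $J_0\nabla h$ and $F^\perp$. So $J_\tau$
equals $J_0$ on $F^\perp$ and sends $\nabla h$ to a positive multiple of
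$J_0\nabla h$. In particular $J_\tau$ is compatible with $\omega$. We extend
it from a neighborhood of $\{h\le h_2\}$ to $X$.

The splitting $F\oplus F^\perp$ gives a decomposition
\[ \omega=dh\wedge\vartheta+\omega^{\rm hor}, \]
where $\vartheta$ vanishes on $\nabla h$ and $F^\perp$ and has integral one
on each circle orbit. Both summands are non-negative on $J_\tau$-complex
lines. At a point where $h=\sigma$ we have
$\omega^{\rm hor}=\pi_Q^*\omega_\sigma$, where $\omega_\sigma$ is the reduced
K\"ahler form on $Q=h^{-1}(\sigma)/S^1$.

\step{Step 2: For large $\tau$, stable disks of area less than $A'$ stay in
$\{h\le h_2\}$.} Suppose that counterexamples $u_\tau$ exist for arbitrarily
large $\tau$. Each is connected, so it meets every level of $h$ in
$[h_1,h_2]$. Divide this interval into $\tau$ equal subintervals. The
integral of $\tau\,dh\wedge\vartheta$ over the part of $u_\tau$ above a
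subinterval is at least $A''$ for at most $\tau A'/A''$ of them. Among the
remaining ones there is a subinterval $(\sigma_\tau,\sigma_\tau+\ell/\tau)$
above which
\begin{equation} \label{slab}
\int u_\tau^*(\tau\,dh\wedge\vartheta)<A'', \qquad
\int u_\tau^*\omega^{\rm hor}\le C/\tau,
\end{equation}
with $C=A'/(1-A'/A'')$. Pass to a subsequence so that $\sigma_\tau\to\sigma$.

On the slab above this subinterval, the map
\[ G_\tau(v)=\psi_{\tau(h(v)-\sigma_\tau)}(v)
   =\psi_{-\tau\chi(\sigma_\tau)}\phi_\tau(v) \]
is a holomorphic embedding into $(V,J_0)$. The images converge to the annulus
bundle
\[ \Omega=\{\psi_t(v) \mid h(v)=\sigma,\ 0<t<\ell\}\to Q. \]
The function $t_\tau=\tau(h-\sigma_\tau)\circ G_\tau^{-1}$ is determined by
the equation $h(\psi_{-t_\tau}(v))=\sigma_\tau+t_\tau/\tau$, so it converges
smoothly to the coordinate $t$. It follows that the push-forwards of
$\tau\,dh\wedge\vartheta$ and $\omega^{\rm hor}$ converge on compact subsets
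of $\Omega$ to $dt\wedge\vartheta_\sigma$ and $\pi_Q^*\omega_\sigma$. Here
$\vartheta_\sigma$ is the $\psi_t$-invariant form that agrees with
$\vartheta$ along $h^{-1}(\sigma)$. The two limits are non-negative
$(1,1)$-forms with positive sum.

By \eqref{slab}, the images of the $u_\tau$ under $G_\tau$ are closed
analytic curves of locally uniformly bounded area. Bishop's compactness
theorem \cite[Sections 15 and 16]{chirka} gives a subsequence converging as
currents to an analytic curve $\Sigma\subset\Omega$ with positive integer
multiplicities. The limit is non-empty by Lelong's inequality, since every
curve meets the level $t_\tau=\ell/2$. By \eqref{slab} and lower
semicontinuity,
\[ \int_\Sigma dt\wedge\vartheta_\sigma\le A'', \qquad
   \int_\Sigma\pi_Q^*\omega_\sigma=0. \]
The equality forces each component of $\Sigma$ to be a full fiber of
$\Omega\to Q$. The integral of $dt\wedge\vartheta_\sigma$ over a fiber is
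$\ell>A''$, a contradiction.

\step{Step 3: Identify the moduli spaces.} By Step 2, $\phi_\tau$ carries
each stable disk of area less than $A'$ to a stable $J_0$-disk in $V$ in the
same class. Conversely, the $J_0$-disks of area $a$ sweep out a compact set.
Since $\chi(h_1)>0$, this set lies in
$\phi_\tau(\{h\le h_1\})=\psi_{\tau\chi(h_1)}(\{h\le h_1\})$ for large
$\tau$. The proposition follows from \eqref{monotone}.
\end{proof}

For centers of positive dimension a cruder estimate is enough. Fix a
compatible almost complex structure $J_K$ on $T^*K$. In the situation of
Lemma \ref{lem:chart}, choose a compatible structure on $X$ equal to
$J_K\oplus J_0$ on $D_{3r/4}K\times V_{3\rho/4}$. Put
$U'=D_{r/2}K\times V_{\rho/2}$.

\begin{lemma} \label{lem:hbar} {\rm (Small disks are vertical)}
There exists $\hbar>0$, independent of $X$ and of small $\eps$, such that the
stable disks in $(X,K\times T)$ of area less than $\hbar$ are exactly the
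products of a point of $K$ with a stable disk in $(V,T)$ of area less than
$\hbar$. They all lie in $U'$, and the smooth ones are regular.
\end{lemma}

\begin{proof}
Take $\eps$ so small that $la<\rho/4$. The circle acts freely on
$\Psi^{-1}(\eps)\cap\{h>0\}$ also for $\eps=0$. So the K\"ahler manifolds
$\{\rho/4\le h\le3\rho/4\}$ form a smooth compact family as $\eps\to0$. By
the monotonicity lemma \cite[Proposition 4.3.1]{sikorav}, a stable disk that
meets $\overline{D_{r/2}K}\times h^{-1}(\rho/2)$ has area at least a uniform
constant. The same holds for a stable disk in $V$ that meets
$h^{-1}(\rho/2)$.

Suppose that a stable disk avoids this set but leaves $U'$. Then its part in
$U'$ projects to a proper $J_K$-holomorphic curve in $D_{r/2}K$ with boundary
on $K$ that reaches radius $r/4$. Monotonicity in $T^*K$ again gives a uniform
lower bound on the area. Let $\hbar$ be the least of these bounds. A stable
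disk contained in $U'$ has constant projection to $T^*K$, because the zero
section is exact. Its linearized operator is the sum of the operator in $V$
and the surjective operator of a constant disk.
\end{proof}

\section{Fukaya algebras} \label{sec:fukaya}

We recall the properties of Floer theory that we use, and compute the terms
of lowest order in the minimal model. Let $\val$ be the valuation on
$\Lambda$, and let $\Lambda_{\ge0}$ and $\Lambda_{>0}$ consist of the elements
of non-negative and positive valuation. We write $O(E)$ for any vector or
operator whose coefficients all have valuation at least $E$.

\subsection{The de Rham model}

Let $L$ be a closed connected spin Lagrangian in a closed symplectic manifold
$X$ with a compatible almost complex structure. For $\beta\in H_2(X,L)$ and
closed forms $\gamma_1,\ldots,\gamma_j$ on $X$ there are operators
\[ \q_{j,p,\beta}(\gamma_1,\ldots,\gamma_j;\,\cdot\,):
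   \Omega(L)^{\otimes p}\to\Omega(L), \qquad \m_{p,\beta}:=\q_{0,p,\beta}, \]
where $\m_{p,\beta}$ has degree $2-p-I(\beta)$. They are constructed in
Fukaya \cite{fukaya} for $j=0$, and in \cite[Section 17]{spectral} in general,
following \cite[Theorem 3.8.32]{fooo}; see also \cite{afooo,kuranishi}. They
have the following properties.

\begin{enumerate}
\item[(F1)] {\rm ($A_\infty$ relations)} Let
$y\in\operatorname{Hom}(H_1(L),\C^\times)$ and $\bb=\sum s_\nu\gamma_\nu$,
where $\gamma_\nu$ is a closed form over $\Lambda_{\ge0}$ and $s_\nu$ is a
formal variable of the same parity. Then
\[ \m_p=\sum_{j,\beta}\frac{q^{A(\beta)}y(\partial\beta)}{j!}\,
   \q_{j,p,\beta}(\bb,\ldots,\bb;\,\cdot\,) \]
is a gapped filtered $A_\infty$ structure with strict unit $1$.
\item[(F2)] {\rm (Constant disks)} The only non-zero operators $\m_{p,0}$ are
the exterior derivative, up to sign, and
$\m_{2,0}(x,x')=(-1)^{|x|}x\wedge x'$.
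\item[(F3)] {\rm (Divisor axiom \cite[Lemma 13.1]{fukaya})} If $\theta$ is a
closed one-form and $\beta\ne0$, then
\[ \m_{1,\beta}(\theta)=\theta(\partial\beta)\,\m_{0,\beta}, \qquad
 \m_{2,\beta}(\theta,x)+\m_{2,\beta}(x,\theta)
 =\theta(\partial\beta)\,\m_{1,\beta}(x). \]
\item[(F4)] {\rm (Moduli spaces)} Below any energy cut-off fixed in advance,
the operators are defined by pull-back and push-forward along arbitrarily
small perturbations of the moduli spaces of stable disks. In particular
$\m_{p,\beta}=0$ if there is no stable disk in the class $\beta$, and
$\q_{1,p,\beta}(\gamma;\,\cdot\,)=0$ if no such disk meets the support of
$\gamma$. If all the disks in the class are smooth and regular, the cohomology
class of $\m_{0,\beta}$ is the ordinary push-forward of $1$. If all those
meeting the support of $\gamma$ are smooth and regular, the class of
$\q_{1,0,\beta}(\gamma)$ is the ordinary push-forward of the pull-back of
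$\gamma$, up to sign.
\end{enumerate}

We always pass to the {\em minimal model} on $H(L;\Lambda_{\ge0})$, see
\cite[Section 5.4]{fooo} and \cite[Section 10]{fukaya}. Its structure maps,
again written $\m_p$, are sums over planar rooted trees. The vertices are
labelled by the operators above other than the exterior derivative. The
leaves carry the inclusion of harmonic forms, the internal edges the Hodge
homotopy, and the root the harmonic projection. The minimal model is
strictly unital.

For an odd element $b$ of positive valuation, let $\m_p^b$ be the operations
obtained by inserting $b$ in all possible ways. The element $b$ is
{\em weakly bounding} if $\m_0^b$ is a multiple of the unit; this multiple is
the {\em curvature}. The cohomology of $\m_1^b$ over $\Lambda$ is then
$HF(L,y,\bb,b)$. If it is non-zero, $L$ is not displaceable, and its dimension
bounds from below the number of intersection points of $L$ with any
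transverse Hamiltonian image \cite[Theorem G]{fooo},
\cite[Theorem 2.5]{toric2}.

\subsection{Terms of lowest order}

For odd elements $b_1,\ldots,b_p$ and an arbitrary element $x$, define the
{\em bracket} $[b_1,\ldots,b_p,x]$ to be the sum of $\m_{p+1}$ over all
orderings of the arguments, without signs. Thus $[x]=\m_1(x)$ and
\begin{equation} \label{taylor}
\m_0^b=\m_0+\sum_{p\ge1}\frac1{p!}[\underbrace{b,\ldots,b}_p], \qquad
\m_1^b(x)=\sum_{p\ge0}\frac1{p!}[\underbrace{b,\ldots,b}_p,x].
\end{equation}

Suppose that $0<a<A_1$ and that all stable disks of area less than $A_1$
satisfy \eqref{monotone}. If $A(\beta)=a$, then $\m_{0,\beta}$ is a closed
zero-form, and so a constant $n_\beta$. Define
\begin{equation} \label{potential}
W(y)=\sum_{A(\beta)=a}n_\beta\,y(\partial\beta).
\end{equation}
For $\theta\in H^1(L)$, let $\partial_\theta$ denote the derivative along the
path $t\mapsto ye^{t\theta}$ of local systems.

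\begin{lemma} \label{lem:lowest} {\rm (Terms of lowest order)}
Put $\delta=\min(a,A_1-a)$. For $\bb=0$ and any $y$, the minimal model
satisfies:
\begin{enumerate}
\item[(a)] $\m_2(x,x')=(-1)^{|x|}x\cup x'+O(a)$, and every bracket is $O(a)$.
\item[(b)] $\m_0=q^aW(y)+O(A_1)$, and
$\m_1(\theta)=q^a\partial_\theta W(y)+O(A_1)$ for $\theta\in H^1(L)$.
\item[(c)] There is an odd derivation $D_y$ of $H(L)$, a Laurent polynomial
in $y$, with
\[ \m_1=q^aD_y+O(a+\delta), \qquad
   [\theta,\,\cdot\,]=q^a\partial_\theta D_y+O(a+\delta). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The formula for $\m_2$ follows from (F2). In the sum over trees that computes
a bracket, a subtree with only odd inputs delivers an odd form along its
outgoing edge. So every vertex receives at most one even form. For an odd form
$x'$ and any form $x$ we have $\m_{2,0}(x',x)+\m_{2,0}(x,x')=0$. Hence the
terms containing a vertex $\m_{2,0}$ cancel in the sum over orderings. All
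remaining vertices have area at least $a$. This proves (a), and shows that
only trees with one vertex contribute to the brackets modulo $O(2a)$.

Let $D_y$ be the map on cohomology induced by
$\sum_{A(\beta)=a}y(\partial\beta)\m_{1,\beta}$. The two formulas in (c) now
follow from (F3), as do the coefficients of $q^a$ in (b). If $ja<A_1$, the
coefficients of $q^{ja}$ in $\m_0$ and $\m_1(\theta)$ have degree $2-2j$, so
they vanish for $j\ge2$. This proves (b). Finally, the coefficient of $q^a$ in
the $A_\infty$ relation with two inputs says that $D_y$ is a derivation,
since by (b) and strict unitality the terms involving $\m_0$ are $O(A_1)$.
\end{proof}

\section{Solving the Maurer-Cartan equation} \label{sec:mc}

This section is purely algebraic. We show that a non-degenerate bracket,
together with enough deformation parameters, allows one to remove the
obstruction and the differential at the same time.

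Let $S$ be a finite product of finite-dimensional graded-commutative
$\C$-algebras, each non-negatively graded with degree zero part $\C$. Let
$S^0$ be its degree zero part, and let $\alpha_1,\ldots,\alpha_N$ be a
homogeneous basis for its part of positive degree. Put
\[ H=S\otimes{\textstyle\bigwedge}(\theta_1,\ldots,\theta_n), \qquad
   \iota_i=\partial/\partial\theta_i. \]
By a {\em family} we mean a $\Z_2$-graded curved $A_\infty$ structure on
$H\otimes\Lambda_{\ge0}[[s_1,\ldots,s_N]]$, where $s_\nu$ has the parity of
$\alpha_\nu$, which is a product of strictly unital structures corresponding
to the factors of $S$.

A {\em value} $s$ of the parameters assigns zero to the odd variables and
elements of $\Lambda_{>0}$ to the even ones. Given a value $s$ and an odd
element $b\in H\otimes\Lambda_{>0}$, we obtain operations $\m_p^{s,b}$, their
brackets, and their derivatives
$\cc_{p,\nu}=\partial\m^{s,b}_p/\partial s_\nu$. We usually drop the
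superscripts. Let $\oo$ be the {\em obstruction}, obtained from $\m_0$ by
discarding its component in $S^0$, and put
\[ f_i=\m_1(\theta_i). \]

\begin{theorem} \label{thm:rigid} {\rm (Rigidity)}
Let $a,\delta>0$ and $c\ge0$, and put $E_0=c+\max(a,c)+\delta$. Suppose that
at $(s,b)=(0,0)$ the following hold:
\begin{enumerate}
\item[(A1)] $\m_2(x,x')=(-1)^{|x|}xx'+O(\delta)$.
\item[(A2)] Every bracket is $O(a)$.
\item[(A3)] $[\theta_i,\,\cdot\,]=q^a\iota_i+O(a+\delta)$ for all $i$.
\item[(A4)] $\cc_{0,\nu}=q^c\alpha_\nu+O(c+\delta)$ and $\cc_{1,\nu}=O(c)$
for all $\nu$.
\item[(A5)] $\oo=O(E_0)$ and $f_i=O(E_0)$ for all $i$.
\end{enumerate}
Then there is a pair $(s,b)$, satisfying {\rm (A1)--(A4)}, such that
\[ \oo=0, \qquad \m_1^{s,b}=0, \qquad \m_0^{s,b}=\m_0^{0,0}+O(E_0). \]
\end{theorem}

The proof follows one lemma. Call $(s,b)$ {\em admissible} if
\[ s=O(\max(a,c)+\delta), \qquad b=O(c+\delta). \]
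Conditions (A1)--(A4) hold at every admissible pair. Indeed, every term in
which the operations or their derivatives differ from their values at $(0,0)$
contains a factor of $s$ or $b$, and is $O(c+\delta)$. This gives (A1) and
(A4). A change in a bracket either contains a factor of $s$, or is a bracket
with $b$ among its arguments. In both cases it is $O(a+\delta)$, which gives
(A2) and (A3).

We need three identities. The relation $\m_1(\m_0)=0$ holds identically in
$s$ and $b$. Differentiate it in $s_\nu$, then in $b$ along $\theta_i$, and
then in $b$ along both $\theta_i$ and $\theta_j$. By strict unitality the
component of $\m_0$ in $S^0$ drops out, and we obtain
\begin{gather}
\m_1(\cc_{0,\nu})=\pm\cc_{1,\nu}(\oo), \label{id1}\\
[\theta_i,\oo]+\m_1(f_i)=0, \label{id2}\\
[\theta_i,f_j]+[\theta_j,f_i]+[\theta_i,\theta_j,\oo]
+\m_1([\theta_i,\theta_j])=0. \label{id3}
\end{gather}

\begin{lemma} \label{lem:gen}
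If $\oo$ and all the $f_i$ are $O(E)$ at an admissible pair, then
$\m_1=O(E)$.
\end{lemma}

\begin{proof}
Otherwise $\m_1$ has valuation $e<E$, and its coefficient of $q^e$ is a
non-zero linear map $D:H\to H$. In the $A_\infty$ relation with two inputs,
the terms containing $\m_0$ are $O(E)$. By (A1), $D$ is therefore a
derivation. It kills $S^0$ by unitality, and it kills the $\theta_i$ by
assumption. By \eqref{id1} and (A4) we have
$\m_1(q^{-c}\cc_{0,\nu})=O(E)$, so $D\alpha_\nu=0$. These elements generate
$H$, so $D=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that at an admissible pair, $\oo$ and the $f_i$ are $O(E)$ for some
$E\ge E_0$. We correct the pair so that they become $O(E+\delta)$. We use the
inequalities
\[ 2E-a\ge E+\delta, \qquad 2E-2c\ge E+\delta. \]

\step{Step 1: Improve the obstruction by changing $s$.} By Lemma
\ref{lem:gen} and \eqref{id2} we have $[\theta_i,\oo]=O(2E)$. By (A3), this
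gives $\iota_i\oo=O(E+\delta)$ for every $i$. Since $\oo$ is even, it follows
that
\[ \oo=\sum_{\alpha_\nu\text{ even}}o_\nu\alpha_\nu+O(E+\delta),
   \qquad o_\nu=O(E). \]
Replace $s_\nu$ by $s_\nu-q^{-c}o_\nu$. The correction is $O(E-c)$, so the
pair remains admissible. By Taylor's formula and (A4), $\m_0$ changes by
$-\sum o_\nu\alpha_\nu+O(E+\delta)$ and $\m_1$ changes by $O(E)$. So now
$\oo=O(E+\delta)$ and $\m_1=O(E)$.

\step{Step 2: Improve the differential by changing $b$.} The third term in
\eqref{id3} is $O(E+a+\delta)$ by (A2). So is the fourth, because
$[\theta_i,\theta_j]$ is a multiple of the unit modulo $O(a+\delta)$. Hence
by (A3)
\begin{equation} \label{closed} \iota_if_j+\iota_jf_i=O(E+\delta). \end{equation}
Let $\mathcal N=\sum\theta_j\iota_j$, which multiplies
$S\otimes\bigwedge^p$ by $p$. Define the odd element
\[ b'=-q^{-a}\,\mathcal N^{-1}\sum_j\theta_jf_j=O(E-a). \]
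By \eqref{closed},
\[ \iota_i\sum_j\theta_jf_j=f_i-\sum_j\theta_j\iota_if_j
   =(1+\mathcal N)f_i+O(E+\delta). \]
Since $\iota_i\mathcal N^{-1}=(1+\mathcal N)^{-1}\iota_i$, condition (A3)
gives $[\theta_i,b']=-f_i+O(E+\delta)$.

Replace $b$ by $b+b'$. The pair remains admissible, since
$E-a\ge c+\delta$. By (A2), a bracket containing $b'$ at least twice is
$O(2E-a)$, and so is $\m_1(b')$. By \eqref{taylor}, the new value of $f_i$ is
\[ f_i+[\theta_i,b']+O(2E-a)=O(E+\delta), \]
and $\m_0$ changes by $O(2E-a)$. So $\oo$ and the $f_i$ are all
$O(E+\delta)$.

\step{Step 3: Pass to the limit.} By (A5) we may start at $(0,0)$ with
$E=E_0$ and iterate. The corrections have valuations tending to infinity, so
the pairs converge to an admissible pair at which $\oo=0$ and $f_i=0$. Lemma
\ref{lem:gen} gives $\m_1=0$. Every correction changed $\m_0$ by $O(E_0)$.
\end{proof}

\section{Existence of branes} \label{sec:proofs}

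We now combine the results of the previous three sections.

\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
By Gromov compactness there is $0<\delta\le a$ such that no stable disk has
area strictly between $a$ and $a+\delta$. Apply Lemma \ref{lem:lowest} with
$A_1=a+\delta$. A derivation of $H(L)$ is determined by its values on
$H^1(L)$. So for any basis $\theta_i$ of $H^1(L)$,
\begin{equation} \label{koszul}
D_y=\sum_j(\partial_{\theta_j}W)\,\iota_j, \qquad
\partial_{\theta_i}D_y=\sum_j(\partial_{\theta_i}\partial_{\theta_j}W)\,\iota_j.
\end{equation}
At the given critical point choose a basis in which the Hessian is the
identity. Then Lemma \ref{lem:lowest} gives the hypotheses of Theorem
\ref{thm:rigid} with $S=\C$, $c=0$ and no parameters $s_\nu$. We obtain a
weakly bounding cochain with $\m_1^b=0$ and the stated curvature.

It remains to identify the ring, whose product is $(-1)^{|x|}\m_2^b(x,x')$.
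Up to sign, $[\theta_i,\,\cdot\,]$ is the graded commutator with $\theta_i$. A
non-zero graded ideal contains an element of valuation zero. Choose a monomial
of maximal degree in its leading coefficient, and apply the operators
$q^{-a}[\theta_i,\,\cdot\,]$ for the $\theta_i$ in that monomial. By (A3), the
result is a non-zero constant plus terms of positive valuation, which is
invertible. So the ring is a simple $\Z_2$-graded algebra whose even and odd
parts both have dimension $2^{\dim L-1}$. The field $\Lambda$ is algebraically
closed \cite[Appendix A]{toric1}, so by Wall's classification \cite{wall} the
ring is the Clifford algebra on $\dim L$ generators.
\end{proof}

\subsection{Point centers}

\begin{proof}[Proof of Theorem \ref{thm:point}]
(a) By Proposition \ref{prop:escape} and (F4), the torus $T$ satisfies the
assumptions of Theorem \ref{thm:torus}, and its potential is the function in
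Lemma \ref{lem:crit}. The $m$ critical points give $m$ branes, whose
curvatures have the distinct leading terms $m\lambda q^a$.

(b) Let $X$ be the symplectic cut of $V$ at $h=\rho$. It is a closed toric
manifold containing $V_\rho$, with moment polytope
\[ \{x\in\mathbb{R}^{n+1}_{\ge0} \mid \Psi(x)=\eps,\ h(x)\le\rho\}. \]
We use McDuff's criterion \cite[Lemma 2.4]{mcduff}. Consider a segment that
enters the polytope at an interior point of a facet, in an integral direction
pairing to $\pm1$ with the primitive normal, and continues until it meets the
boundary again. The fibers over the points less than halfway along it are
displaceable.

Since $d_1<k$, we may form the vector
$v=e_1+\ldots+e_{d_1}+e_{k+1}$ from the standard basis. It satisfies
$\Psi(v)=0$ and $h(v)=1$. So
\[ (a,\ldots,a)+tv, \qquad \rho-la\ge t\ge-a, \]
is such a segment, entering through the facet $h=\rho$. The torus $T$ lies at
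$t=0$, which is less than halfway along because $\rho-la<a$.
\end{proof}

\subsection{Centers of positive dimension}

Let $L=K\times T$, and use the almost complex structure of Lemma
\ref{lem:hbar}. Put
\[ c=(l+m-1)a, \qquad \delta=a, \qquad E_0=2c+a, \]
and note that $c\ge a$. Choose $\eps_0$ so small that Lemmas \ref{lem:chart}
and \ref{lem:hbar} apply and $E_0\le\hbar$ whenever $\eps<\eps_0$. Lemma
\ref{lem:lowest} then applies with $A_1=E_0$. We consider only local systems
pulled back from $T$. The potential is $W=\sum Y_i$ as before, for some signs
$n_i$. For a closed form $\gamma$ on $X$, let $\cc_p(\gamma)$ be the
derivative of $\m_p$ in the minimal model along $\bb=s\gamma$ at $s=0$.

\begin{lemma} \label{lem:co} {\rm (Disks through the exceptional locus)}
For every homogeneous $\alpha\in H(K)$ and $0\le j<m$, there is a closed form
$\gamma_{\alpha,j}$ on $X$, of the parity of $\alpha$, such that for all $y$
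\begin{align*}
\cc_0(\gamma_{\alpha,j})&=\pm q^{(l+j)a}\,Y_1\cdots Y_j\,
  Y_{k+1}\cdots Y_{n+1}\,\alpha+O((l+j+1)a),\\
\cc_1(\gamma_{\alpha,j})&=O((l+j)a).
\end{align*}
The sign does not depend on $y$.
\end{lemma}

\begin{proof}
Let $P_j=\{z_1=\ldots=z_j=0\}\subset P$. This is non-empty, since $j<k$, and
has complex codimension $l+j$ in $V$. Put
\[ \beta^j=\beta_1+\ldots+\beta_j+\beta_{k+1}+\ldots+\beta_{n+1}. \]
Consider a stable disk in $V$ that meets $P_j$. Since non-constant spheres lie
in $P$, some disk component meets $P$. Its last $l$ coordinates have a zero,
so its area is at least $la$. A non-constant sphere would add at least
$ma>ja$. If there is none, some disk component meets $P_j$, and $l+j$ of its
coordinates have a zero. So the total area is at least $(l+j)a$, and equality
holds only for a smooth disk in the class $\beta^j$.

By Gromov compactness we may choose a Thom form $\eta_j$ for $P_j\subset V$
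whose support meets no stable disk of area less than $(l+j)a$, constant disks
included, and meets those of area $(l+j)a$ only when they are smooth and in
the class $\beta^j$. The class of $\eta_j$ in $H(V)$ is a multiple of
$\mathsf u^{l+j}$. By Lemma \ref{lem:chart}, after subtracting an exact form,
we find a closed form $\gamma_{\alpha,j}$ on $X$ equal to
$\alpha\wedge\eta_j$ on $U'$.

By Lemma \ref{lem:hbar} and (F4), we have
$\q_{1,p,\beta}(\gamma_{\alpha,j};\,\cdot\,)=0$ for $A(\beta)<(l+j)a$. Each
tree contributing to $\cc_p$ has one vertex of this kind, which proves the
estimate for $\cc_1$. A tree without inputs that has more than one vertex
contains a further vertex of positive area. So modulo $O((l+j+1)a)$, the only
contribution to $\cc_0$ comes from the class of
$\q_{1,0,\beta^j}(\gamma_{\alpha,j})$.

Place the interior marking at $0$ and the boundary marking at $1$. The smooth
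disks in the class $\beta^j$ are then parametrized by their value at $1$,
which lies in $K\times T$, and by the zeros of the $l+j$ Blaschke factors.
Interior evaluation is transverse to $D_rK\times P_j$, and the inverse image
is the locus where all these zeros are at $0$. Boundary evaluation identifies
this locus with $K\times T$. By (F4), the class of
$\q_{1,0,\beta^j}(\gamma_{\alpha,j})$ is $\pm\alpha$. Finally,
$y(\partial\beta^j)$ equals $Y_1\cdots Y_jY_{k+1}\cdots Y_{n+1}$ up to a fixed
sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
We apply Theorem \ref{thm:rigid} to the product of the minimal models at the
$m$ critical points of $W$. Thus $S$ is the product of $m$ copies of $H(K)$,
indexed by the roots $\lambda$ of Lemma \ref{lem:crit}. In each factor choose
a basis of $H^1(T)$ in which the Hessian is the identity, and let $\theta_i$
be the tuple of $i$-th basis vectors. Conditions (A1), (A2) and (A5) follow
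from Lemma \ref{lem:lowest}.

To check (A3), let $y$ be any local system pulled back from $T$. The identity
\eqref{id1} for $\gamma_{\alpha,0}$ reads
\[ \m_1(\cc_0(\gamma_{\alpha,0}))=\pm\cc_1(\gamma_{\alpha,0})(\oo). \]
The right side is $O(la+E_0)$. By Lemma \ref{lem:co}, the coefficient of
$q^{(l+1)a}$ on the left is a non-zero multiple of $D_y\alpha$. So $D_y$ kills
$H(K)$ for all such $y$. Hence \eqref{koszul} holds again, and (A3) follows
from Lemma \ref{lem:lowest}(c).

To check (A4), note that at the critical point indexed by $\lambda$ we have
\[ \cc_0\big(q^{(m-1-j)a}\gamma_{\alpha,j}\big)
   =\pm d_1\cdots d_l\,\lambda^{l+j}\,q^c\,\alpha+O(c+a), \]
with a sign independent of $\lambda$, while $\cc_1$ of the same form is
$O(c)$. The roots $\lambda$ are distinct and non-zero, so the $m\times m$
matrix $(\lambda^{l+j})_{\lambda,j}$ is invertible. For each basis element
$\alpha_\nu$ of the positive degree part of $S$, there is therefore a complex
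linear combination $\gamma_\nu$ of the forms
$q^{(m-1-j)a}\gamma_{\alpha,j}$, of the parity of $\alpha_\nu$, with
\[ \cc_0(\gamma_\nu)=q^c\alpha_\nu+O(c+a), \qquad \cc_1(\gamma_\nu)=O(c) \]
in the product algebra. By (F1), the deformation by $\sum s_\nu\gamma_\nu$ is
a family, and it satisfies (A4).

Theorem \ref{thm:rigid} gives a value $s$, and hence a single even bulk class
$\bb=\sum s_\nu\gamma_\nu$ of positive valuation. It also gives a weakly
bounding cochain in each factor whose Floer differential vanishes. The
curvatures are $m\lambda q^a+O(E_0)$, so they are distinct. If $H(K)$ vanishes
in positive even degrees, there are no even parameters and $\bb=0$.
\end{proof}

\section{Examples} \label{sec:examples}

We close with some applications. In each case $X_-$ is an arbitrary closed
symplectic manifold.

\begin{example} {\rm (Point blow-ups)}
Suppose that $X_-$ has dimension $2n\ge4$ and contains a ball of capacity $R$.
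The blow-up of size $\eps$ at its center contains $V_{R-\eps}$, with $k=n$,
$l=1$ and $m=n-1$. If $\eps<\frac{n-1}{n+1}R$, then $T$ carries $n-1$
Floer-non-trivial branes, and meets every transverse Hamiltonian image of
itself in at least $2^n$ points. In dimension four the condition is
$\eps<R/3$. The manifold in Theorem \ref{thm:point}(b) is the blow-up of
$\P^n$.
\end{example}

\begin{example} {\rm (Negative line bundles)}
For $l=1$ and $d_1=d<n$, the model $V$ is the total space of
$\mathcal O(-d)\to\P^{n-1}$, which resolves $\C^n/\Z_d$. For $d>1$ the
transition is not simple. Theorem \ref{thm:point} gives $n-d$ branes in any
closed symplectic manifold containing the disk bundle with fibers of area
$\rho>2\eps/(n-d)$.
\end{example}

\begin{example} {\rm (Blow-ups along surfaces)}
Let $Z\subset X_-$ be a symplectic surface of positive genus and real
codimension $2k\ge4$, and let $K\subset Z$ be a non-separating circle. Complex
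vector bundles over a circle are trivial, and $H^1(Z)\to H^1(K)$ is onto. So
every sufficiently small blow-up along $Z$ contains a torus $K\times T$ with
$k-1$ Floer-non-trivial branes, and no bulk deformation is needed. The same
holds for reverse flips with center $Z$, with $m$ branes.
\end{example}

\begin{example} {\rm (Lagrangian spheres)}
A Lagrangian sphere $K\subset Z$ of positive even dimension has
self-intersection $\pm2$, so it satisfies (ii). Suppose that $Z$ is a complete
intersection of codimension $k\ge2$ in projective space. Its normal bundle is
a sum of line bundles whose Chern classes are multiples of the symplectic
class, so it is trivial over $K$. Every Lagrangian sphere of even dimension in
$Z$ thus thickens to a non-displaceable Lagrangian in all sufficiently small
blow-ups along $Z$.
\end{example}

\begin{example} {\rm (Correspondences)}
Suppose that $Z$ is connected and spin, that $\tilde V$ is equivariantly
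trivial, and that $X$ contains a small flip with center $Z$. Let
$\overline Z$ denote $Z$ with the opposite symplectic form. Then
$\overline Z\times X$ contains a flip with center $\overline Z\times Z$, and
the diagonal satisfies (i) and (ii). We obtain a Lagrangian correspondence
$Z\times T\subset\overline Z\times X$ that carries $m$ Floer-non-trivial
branes after bulk deformation. This does not require $Z$ to contain any
Floer-non-trivial Lagrangian.
\end{example}

\end{document}
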